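\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definitionIntro}[theoremIntro]{Definition}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\om{\omega}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\FF{\mathbb{F}}
\newcommand\cR{\mathcal{R}}

\setlist[enumerate,1]{label={\upshape (\arabic*)}}

\title{Simple symmetric nilalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert's problem asks whether every finite-dimensional commutative
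power-associative nilalgebra is solvable. Umirbaev extended it to symmetric
$m$-ary algebras, with and without power-associativity, and observed that the
answer is negative for $m \geq 5$. We show that, in characteristic zero,
finite-dimensional simple symmetric nilalgebras exist in every arity
$m \geq 3$, and that they can be taken to be power-associative for $m \geq 4$.
Our ternary algebra has dimension $24$. In the binary case, where the problem
remains open, we construct a simple algebra whose squaring map defines a locally
nilpotent derivation. Consequently, there are homogeneous locally nilpotent
derivations of maximal rank with components of any degree $m \geq 2$.
\end{abstract}

\section{Introduction}

Finite-dimensional associative, alternative and Jordan nilalgebras are
nilpotent. Albert's work on power-associative rings \cite{albert} led to the
conjecture that the same is true of commutative power-associative nilalgebras.
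Suttles \cite{suttles} found a $5$-dimensional counterexample. His algebra is
solvable, and \emph{Albert's problem} \cite[Problem 1.1]{dniester} asks whether
solvability always holds.

Umirbaev \cite{umirbaev} placed this problem in the setting of symmetric $m$-ary
algebras over a field $\FF$ of characteristic zero. Such an algebra is the same
thing as a homogeneous polynomial map $H$ of degree $m$, and it is called
\emph{Engel} when the Jacobian matrix $JH$ is nilpotent. Ternary algebras are of
particular interest here, as the reduction of Yagzhev \cite{yagzhev} and of
Bass, Connell and Wright \cite{bcw} brings the study of maps with non-zero
constant Jacobian determinant down to ternary Engel algebras. For each
$m \geq 2$, there are three versions of the problem
\cite[Section 4]{umirbaev}. Must a finite-dimensional symmetric $m$-ary algebra
be solvable if it is
\begin{enumerate}
\item[(I)] a power-associative nilalgebra;
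\item[(II)] a nilalgebra;
\item[(III)] an Engel algebra?
\end{enumerate}
Each of these classes is contained in the next one.

The answer to (III) is now known to be negative in every arity. For $m \geq 3$,
this follows from the counterexamples of de Bondt \cite{debondt} to the
homogeneous dependence problem. For $m = 2$, Naurazbekova and Umirbaev \cite{nu}
have very recently constructed a simple Engel algebra of dimension $15$, which
they show is not a nilalgebra. Less is known about the two smaller classes.
Using de Bondt's quasi-translations, Umirbaev observed that (I) and (II) have
negative answers for $m \geq 5$. To our knowledge, both have been open for
$m \leq 4$.

In this paper we settle (II) for $m = 3$, and both (I) and (II) for $m = 4$. Our
main example is built on a symplectic space from the matrices
\[
N(\al,\bt) = \begin{pmatrix} 0 & \al & 0 \\ -\bt & 0 & \al \\ 0 & \bt & 0
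\end{pmatrix}.
\]

\begin{definitionIntro}\label{defT}
Let $V = \FF^3 \oplus \FF^3$ with the symplectic form
$\om(v,w) = v_1 \cdot w_2 - v_2 \cdot w_1$, and let
$S(\al,\bt) = N(\al,\bt) \oplus N(\al,\bt)^t$ act on $V$. We denote by $T$ the
symmetric ternary algebra on $V^4$ in which the cube of $x = (a,y_1,y_2,y_3)$ is
\[
H(x) = \big( S(\al,\bt)a,\ \om(a,y_1)a,\ \om(a,y_2)a,\ \om(a,y_3)a \big),
\]
where $\al = \om(y_1,y_3)$ and $\bt = \om(y_2,y_3)$.
\end{definitionIntro}

\begin{theoremIntro}\label{mainternary}
The $24$-dimensional ternary algebra $T$ is simple, and every product of at
least $13$ copies of one element of $T$ is zero. In particular, \textup{(II)}
has a negative answer for $m = 3$.
\end{theoremIntro}

As a polynomial map, $H$ is cubic homogeneous with linearly independent
components, its Jacobian matrix is nilpotent, and $H \circ H = 0$.

The two ingredients of $T$ have both been used before. The matrices
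$N(\al,\bt)$ come from Suttles' algebra, and they also drive the construction in
\cite{nu}. When $V$ is replaced by a plane, the map
$(a,y) \mapsto (a, y + \om(a,y)a)$ is Anick's automorphism, from which de Bondt
started; the device of feeding invariants of such a map back in as coefficients
is also his. The difficulty is that, in a simple algebra, the vector $a$ must
move too, and already an elementary motion of $a$ can destroy the nil property
(see \cite{gz} and \cite[Section 5]{umirbaev}). We get round this by moving $a$
with an operator which is self-adjoint for $\om$. This confines $a$ to a totally
isotropic subspace. Isotropy forces $\al$ and $\bt$ to be preserved in a strong
sense, and this in turn ensures that only one operator is ever applied to $a$.

The algebra $T$ is not power-associative. From arity four onwards, we can use
determinants as the invariants, and then power-associativity does hold.

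\begin{theoremIntro}\label{mainhigher}
For every $m \geq 4$, there is a simple power-associative symmetric $m$-ary
nilalgebra of dimension at most $m(m-1)$. In particular, \textup{(I)} has a
negative answer for $m = 4$.
\end{theoremIntro}

We do not settle (I) for $m = 3$, nor (I) or (II) for $m = 2$. However, we can
rule out one route to a positive answer in the binary case. In a nilalgebra of
bounded index, the derivation $D_H = \sum_i H_i\, \partial/\partial x_i$ is
locally nilpotent. Like the Engel condition, this property does not imply
solvability.

\begin{theoremIntro}\label{mainbinary}
There is a simple commutative algebra of dimension $17$ for which $D_H$ is
locally nilpotent.
\end{theoremIntro}

A locally nilpotent derivation of a polynomial ring has \emph{maximal rank} if
its kernel contains no variable. The first such derivations were found by
Freudenburg \cite{freudenburg}. Our three theorems together give homogeneous
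examples with components of any degree $m \geq 2$; we know of no earlier
quadratic example.

\section{Symmetric algebras}

The field $\FF$ has characteristic zero and all vector spaces are
finite-dimensional. Our terminology follows \cite{umirbaev}.

\begin{definition}
A \emph{symmetric $m$-ary algebra} is a vector space $A$ with a symmetric
$m$-linear product $\la \cdot, \dots, \cdot \ra \colon A^m \to A$. Its
\emph{power map} is $H(x) = \la x, \dots, x \ra$.
\end{definition}

By polarisation, every homogeneous polynomial map $H \colon A \to A$ of degree
$m$ is the power map of exactly one symmetric product, and the values of $H$
have the same span as the products.

\begin{definition}
Let $A^{(0)} = A$ and let $A^{(i+1)}$ be the span of all products of elements of
$A^{(i)}$. The algebra $A$ is \emph{solvable} if $A^{(i)} = 0$ for some $i$, and
\emph{perfect} if $A^{(1)} = A$. An \emph{ideal} is a subspace $I$ with
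$\la I, A, \dots, A \ra \subseteq I$. We call $A$ \emph{simple} if its product
is non-zero and its only ideals are $0$ and $A$.
\end{definition}

So $A$ is perfect precisely when the components of $H$ are linearly independent.
A simple algebra is perfect, and hence not solvable. Conversely, the quotient of
a non-zero perfect algebra by a maximal proper ideal is simple.

The \emph{monomials} in $x$ are defined inductively. The only monomial of
\emph{weight} $0$ is $x$, and if $u_1, \dots, u_m$ are monomials of weights
$k_1, \dots, k_m$, then $\la u_1, \dots, u_m \ra$ is a monomial of weight
$1 + k_1 + \dots + k_m$. A monomial of weight $k$ is a product of $1 + k(m-1)$
copies of $x$.

\begin{definition}
We say that $A$ is a \emph{nilalgebra} if, for each $x \in A$, all monomials in
$x$ of sufficiently large weight are zero. It has \emph{bounded index} if the
bound can be chosen independently of $x$. It is \emph{power-associative} if, for
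each $x \in A$, any two monomials in $x$ of the same weight are equal.
\end{definition}

The last condition says that the subalgebra generated by $x$ is associative. All
three properties pass to quotients.

Let $D_H$ be the derivation of the ring of polynomial functions on $A$ given by
$D_H \ell = \ell \circ H$ for all linear forms $\ell$. Recall that it is
\emph{locally nilpotent} if every polynomial is killed by some power of $D_H$,
and that it is enough to check this on linear forms. We also apply $D_H$ to
vector-valued polynomial functions, component by component.

\begin{lemma}\label{consequences}
If $A$ is a nilalgebra of bounded index, then $JH$ is nilpotent and $D_H$ is
locally nilpotent.
\end{lemma}
\begin{proof}
The first claim is due to Gerstenhaber \cite{gerstenhaber} for $m = 2$ and to
Umirbaev \cite[Section 4]{umirbaev} in general. For the second, we have
$D_H x = \la x, \dots, x \ra$. By the Leibniz rule, $D_H$ takes a monomial of
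weight $k$ to a sum of monomials of weight $k+1$. Hence $D_H^k x = 0$ for large
$k$.
\end{proof}

Finally, we record what we need about Suttles' matrices. Let $e_1, e_2, e_3$ be
the standard basis of $\FF^3$.

\begin{lemma}\label{suttles}
\begin{enumerate}
\item The second row of $N(\al,\bt)^2$ is zero, and $N(\al,\bt)^3 = 0$.
\item The kernels of $N(1,0)$ and $N(0,1)$ meet trivially, and their images span
$\FF^3$. The same holds for their transposes.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N(\al,\bt)^2 = (\al,0,\bt)^t(-\bt,0,\al)$, and $N(\al,\bt)$ kills
$(\al,0,\bt)^t$. This gives (1). The two kernels are $\FF e_1$ and $\FF e_3$,
and the two images are $\FF e_1 + \FF e_2$ and $\FF e_2 + \FF e_3$. Transposing
interchanges the statements about kernels and images.
\end{proof}

\section{The ternary algebra}

Let $V$, $\om$, $S(\al,\bt)$ and $T$ be as in Definition \ref{defT}. We write
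$T = V \oplus Y$, where $Y = V^3$, and we let operators on $V$ act on $Y$
coordinatewise. For $y, y' \in Y$ and $a, a', v \in V$, set
\[
\begin{gathered}
p(y,y') = \tfrac{1}{2}\big( \om(y_1,y_3') + \om(y_1',y_3),\
\om(y_2,y_3') + \om(y_2',y_3) \big) \in \FF^2, \\
R(a,a')v = \tfrac{1}{2}\big( \om(a,v)a' + \om(a',v)a \big).
\end{gathered}
\]
Both $p$ and $R$ are symmetric and bilinear, and
$H(a,y) = \big(S(p(y,y))a, R(a,a)y\big)$. Therefore the product of $x = (a,y)$,
$x' = (a',y')$ and $x'' = (a'',y'')$ is
\begin{equation}\label{product}
\la x, x', x'' \ra = \tfrac{1}{3} \sum \big( S(p(y,y'))a'',\ R(a,a')y'' \big),
\end{equation}
where the sum is over the three cyclic permutations of $x$, $x'$ and $x''$.

\emph{For the rest of this section, we fix an element $x = (a,y)$ of $T$.} Let
$S = S(p(y,y))$. By Lemma \ref{suttles}, $S^3 = 0$. Let $U$ be the span of $a$,
$Sa$ and $S^2a$. We begin with a standard property of self-adjoint operators on
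a symplectic space.

\begin{lemma}\label{isotropic}
The subspace $U$ is totally isotropic.
\end{lemma}
\begin{proof}
Write $S = N \oplus N^t$. For $v, w \in V$, we have
\[
\om(Sv,w) = Nv_1 \cdot w_2 - N^t v_2 \cdot w_1
= v_1 \cdot N^t w_2 - v_2 \cdot N w_1 = \om(v,Sw).
\]
Hence $\om(S^i a, S^j a) = \om(S^j a, S^i a)$ for all $i, j \geq 0$. Since $\om$
is alternating, both sides are zero.
\end{proof}

For $k \geq 0$, let $\cR_k$ be the span of the operators $R(S^i a, S^j a)$ with
$i + j = k$, and let $\cR = \sum_k \cR_k$. Note that $\cR_k = 0$ for $k \geq 5$.

\begin{lemma}\label{conserved}
For all $R, R' \in \cR$, we have
\[
RR' = 0, \qquad p(y,Ry) = 0, \qquad p(Ry,R'y) = 0.
\]
\end{lemma}
\begin{proof}
Every element of $\cR$ maps $V$ into $U$ and, by Lemma \ref{isotropic}, it kills
$U$. So $RR' = 0$. Also, all the coordinates of $Ry$ and $R'y$ lie in $U$, and
so $p(Ry,R'y) = 0$. Next, for $u, u' \in U$, the expression
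\[
\om(R(u,u')v, w) = \tfrac{1}{2}\big( \om(u,v)\om(u',w) + \om(u',v)\om(u,w) \big)
\]
is symmetric in $v$ and $w$. It follows that $\om(v,Rw) + \om(Rv,w) = 0$ for all
$v, w \in V$. Taking $w = y_3$ and $v = y_1$ or $y_2$, we get $p(y,Ry) = 0$.
\end{proof}

We can now control every monomial in $x$. Define subspaces of $T = V \oplus Y$
by
\[
B_0 = \FF x, \qquad B_k = \FF S^k a \oplus \cR_{k-1} y \quad (k \geq 1).
\]

\begin{proposition}\label{grading}
We have $\la B_i, B_j, B_k \ra \subseteq B_{i+j+k+1}$ for all $i,j,k \geq 0$.
Moreover, $\la B_i, B_j, B_k \ra = 0$ if $i$, $j$ and $k$ are all positive.
\end{proposition}
\begin{proof}
Let $(c,z) \in B_i$, $(c',z') \in B_j$ and $(c'',z'') \in B_k$. Then
$c \in \FF S^i a$, while $z \in \FF y$ if $i = 0$ and $z \in \cR y$ if $i > 0$.
The same applies to the other two elements. By (\ref{product}) and symmetry, it
is enough to consider the two terms
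\[
\big( S(p(z,z'))c'',\ 0 \big) \quad \mbox{and} \quad \big( 0,\ R(c,c')z'' \big).
\]
By Lemma \ref{conserved}, $p(z,z') = 0$ unless $i = j = 0$. If $i = j = 0$, then
$S(p(z,z'))$ is a multiple of $S$, and so the first term lies in
$\FF S^{k+1} a \subseteq B_{k+1}$. For the second term, we have
$R(c,c') \in \cR_{i+j}$. Again by Lemma \ref{conserved}, this term is zero
unless $k = 0$, in which case it lies in $\cR_{i+j} y \subseteq B_{i+j+1}$. This
proves both claims.
\end{proof}

\begin{theorem}\label{nil}
In $T$, every monomial of weight at least $6$ is zero. Furthermore, $JH$ is
nilpotent and $H \circ H = 0$.
\end{theorem}
\begin{proof}
By Proposition \ref{grading} and induction, a monomial in $x$ of weight $k$ lies
in $B_k$, and $B_k = 0$ for $k \geq 6$. As $x$ was arbitrary, $T$ is a
nilalgebra of bounded index, and $JH$ is nilpotent by Lemma \ref{consequences}.
Lastly, $H(H(x)) \in \la B_1, B_1, B_1 \ra = 0$.
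\end{proof}

Since weight $6$ corresponds to $13$ factors, this is the second assertion of
Theorem \ref{mainternary}. Let us also see why $T$ does not answer (I).

\begin{proposition}
The algebra $T$ is not power-associative.
\end{proposition}
\begin{proof}
Let $h = H(x) = (Sa, R(a,a)y)$. From (\ref{product}) and Lemma \ref{conserved},
we get $\la x,x,h \ra = \big(\tfrac{1}{3}S^2 a, \tfrac{2}{3}R(a,Sa)y\big)$, and
then
\[
\la x, x, \la x,x,h \ra \ra = \big( 0, \tfrac{2}{9} R(a,S^2a)y \big), \qquad
\la x,h,h \ra = \big( 0, \tfrac{1}{3} R(Sa,Sa)y \big).
\]
Take $a = y_1 = (e_3,0)$, $y_2 = 0$ and $y_3 = (0, e_2 + e_3)$. Then
$S = S(1,0)$, and the last coordinates of these two monomials of weight $3$ are
$\tfrac{1}{9}(e_1,0)$ and $\tfrac{1}{3}(e_2,0)$.
\end{proof}

\section{Simplicity}

We need two special cases of (\ref{product}). For all $a, c \in V$ and
$y, z \in Y$,
\begin{align}
3 \la (0,y), (0,y), (c,z) \ra &= \big( S(p(y,y))c,\ 0 \big), \label{yy} \\
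3 \la (a,0), (0,y), (c,z) \ra &= \big( S(p(y,z))a,\ R(a,c)y \big). \label{ay}
\end{align}
Note that $p(y,y)$ takes every value in $\FF^2$. Also, since $\om$ is
non-degenerate, for each non-zero $z \in Y$ there is a $y \in Y$ with
$p(y,z) \neq 0$. By Lemma \ref{suttles}, the kernels of $S(1,0)$ and $S(0,1)$
meet trivially and their images span $V$.

\begin{theorem}
The algebra $T$ is simple.
\end{theorem}
\begin{proof}
Let $I$ be an ideal containing a non-zero element $(c,z)$. We first show that
$I \cap V \neq 0$. If $c \neq 0$, then $S(1,0)c$ or $S(0,1)c$ is non-zero, and
both lie in $I$ by (\ref{yy}). If $c = 0$, choose $y$ with $p(y,z) \neq 0$ and
then $a$ with $S(p(y,z))a \neq 0$. This vector lies in $I$ by (\ref{ay}).

So we may assume that $z = 0$ and $c \neq 0$. By (\ref{ay}), $I$ contains
$(0,R(a,c)y)$ for all $a \in V$ and $y \in Y$. Choose $v \in V$ with
$\om(c,v) = 1$. Then $R(c,c)v = c$ and $2R(a,c)v = a + \om(a,v)c$, and so the
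vectors $R(a,c)v$, for $a \in V$, span $V$. Taking $y$ to have one coordinate
equal to $v$ and the others zero, we see that $Y \subseteq I$.

Now (\ref{ay}), with $c = 0$ and $z = y$, shows that $I$ contains the image of
every $S(\al,\bt)$. Hence $V \subseteq I$, and so $I = T$.
\end{proof}

This completes the proof of Theorem \ref{mainternary}. In particular, the $24$
components of $H$ are linearly independent.

\section{Higher arity}

In this section, $m \geq 4$ and $n = m - 1$. Let $M = \FF^3 \oplus \FF^{n-3}$.
For $\al, \bt \in \FF$ and a column vector $\gm \in \FF^{n-3}$, consider the
operator
\begin{equation}\label{block}
\begin{pmatrix} N(\al,\bt) & 0 \\ \gm e_2^t & 0 \end{pmatrix}
\end{equation}
on $M$. When $m = 4$, this is just $N(\al,\bt)$. These operators form a vector
space of dimension $n-1$, and we fix a basis $N_1, \dots, N_{n-1}$ for it. The
only blocks of the cube of (\ref{block}) which could be non-zero are
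$N(\al,\bt)^3$ and $\gm e_2^t N(\al,\bt)^2$. So, by Lemma \ref{suttles}, every
operator in this space has cube zero. The same lemma shows that
$\sum_j N_j M = M$.

\begin{definition}
View an element $y$ of $M^{n+1}$ as an $n \times (n+1)$ matrix with columns
$y_1, \dots, y_{n+1}$, and let $\Delta_j(y)$ be the determinant obtained by
deleting the $j$th column. We denote by $P_m$ the symmetric $m$-ary algebra on
$M^{n+1}$ with power map
\[
H(y) = N_y\, y, \quad \mbox{where} \quad N_y = \sum_{j=1}^{n-1} \Delta_j(y) N_j.
\]
\end{definition}

The dimension of $P_m$ is $m(m-1)$.

\begin{proposition}\label{pa}
The algebra $P_m$ is power-associative, and every monomial of weight at least
$3$ in $P_m$ is zero.
\end{proposition}
\begin{proof}
Fix $y \in P_m$ and let $N = N_y$. For a polynomial $f \in \FF[t]$, we have
$\det f(N) = f(0)^n$, because $N$ is nilpotent. Therefore
$\Delta_j(f(N)y) = f(0)^n \Delta_j(y)$ for all $j$, and so
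\[
H(f(N)y) = f(0)^n\, N f(N) y.
\]
It follows that, for all $f_1, \dots, f_m \in \FF[t]$,
\[
\la f_1(N)y, \dots, f_m(N)y \ra
= \frac{1}{m} \sum_{i=1}^m \Big( \prod_{l \neq i} f_l(0) \Big) N f_i(N) y,
\]
since the two sides are symmetric and multilinear in the $f_i$ and they agree
when all the $f_i$ are equal. Hence $\la N^{k_1}y, \dots, N^{k_m}y \ra$ is zero
if at least two of the $k_i$ are positive, and it is a multiple of
$N^{1 + k_1 + \dots + k_m} y$ otherwise. By induction, every monomial in $y$ of
weight $k$ is a multiple of $N^k y$, and so it is zero for $k \geq 3$. As the
product is symmetric, there is only one monomial in each of the weights $0$, $1$
and $2$, up to the order of the factors. So $P_m$ is power-associative.
\end{proof}

\begin{proposition}\label{perfect}
The algebra $P_m$ is perfect.
\end{proposition}
\begin{proof}
Fix $j \leq n-1$. Let $X_j$ be the set of all $y$ such that $\Delta_j(y) \neq 0$
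and $y_j \in \{0, y_{n+1}\}$. For $y \in X_j$, every minor which involves both
$y_j$ and $y_{n+1}$ is zero, and so $H(y) = \Delta_j(y) N_j y$.

We claim that $X_j$ spans $P_m$. Since the invertible matrices span the space of
all $n \times n$ matrices, the elements of $X_j$ with $y_j = 0$ span the
subspace where the $j$th column is zero. Modulo this subspace, the elements with
$y_j = y_{n+1}$ give every non-zero $j$th column. This proves the claim.

So the span of the values of $H$ contains $N_j P_m$ for each $j$. As
$\sum_j N_j M = M$, this span is all of $P_m$.
\end{proof}

By Proposition \ref{perfect}, $P_m$ has a simple quotient, and by Proposition
\ref{pa} this is a power-associative nilalgebra of bounded index. This proves
Theorem \ref{mainhigher}.

The construction has no counterpart for $m = 3$, because a linear space of
nilpotent $2 \times 2$ matrices has dimension at most one, and so the images of
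its elements cannot span $\FF^2$. This leaves the following question.

\begin{question}
Is there a finite-dimensional simple power-associative symmetric ternary
nilalgebra?
\end{question}

\section{Binary case}

Let $W = \FF^3$ with the usual dot and cross products. On the $7$-dimensional
space $E = \FF \oplus \FF^3 \oplus \FF^3$, we define a non-degenerate symmetric
bilinear form $b$ and, for each $w \in W$, an operator $\rho(w)$ by
\[
\begin{gathered}
b\big( (s,u,v), (s',u',v') \big) = u \cdot v' + u' \cdot v - ss', \\
\rho(w)(s,u,v) = (w \cdot v,\ sw,\ w \times u).
\end{gathered}
\]
Operators of this shape are familiar from the $7$-dimensional representation of
$G_2$.

\begin{lemma}\label{rho}
\begin{enumerate}
\item We have $b(\rho(w)e,f) + b(e,\rho(w)f) = 0$ for all $w \in W$ and
$e, f \in E$.
\item If $w_1, \dots, w_5$ lie in a plane of $W$, then
$\rho(w_5) \cdots \rho(w_1) = 0$.
\end{enumerate}
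\end{lemma}
\begin{proof}
For $e = (s,u,v)$, we have
$b(e,\rho(w)e) = u \cdot (w \times u) + s\, w \cdot v - s\, w \cdot v = 0$, and
(1) follows by polarisation. Each $\rho(w)$ maps each of the three summands of
$E$ into the next one, cyclically. So every summand is taken into the first one
after at most two steps. Since
\[
\rho(w'')\rho(w')\rho(w)(1,0,0) = \big( w'' \cdot (w' \times w), 0, 0 \big),
\]
three further steps with coplanar vectors give zero.
\end{proof}

\begin{definition}
Let $C$ be the commutative algebra on $W \oplus E \oplus E$ with power map
\[
H(w,e,f) = \big( q,\ \rho(w)e,\ \rho(w)f \big), \quad \mbox{where} \quad
q = \big( b(e,e), b(e,f), b(f,f) \big) \in W.
\]
\end{definition}

\begin{theorem}\label{binary}
The algebra $C$ is simple and its derivation $D = D_H$ is locally nilpotent.
\end{theorem}
\begin{proof}
We have $Dw = q$, $De = \rho(w)e$ and $Df = \rho(w)f$. By Lemma \ref{rho}(1),
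$Dq = 0$, and so $D^2 w = 0$. Consider an expression
$\rho(c_1) \cdots \rho(c_l)e$ in which each $c_i$ is $w$ or $q$. Applying $D$
gives a sum of similar expressions, in each of which either one $w$ has become
$q$, or one new factor $\rho(w)$ has appeared. Hence $D^k e$ is a sum of such
expressions with $k \leq 2l$. At each point of $C$, the vectors $w$ and $q$ lie
in a plane, and so $D^9 e = 0$ by Lemma \ref{rho}(2). In the same way,
$D^9 f = 0$. Thus $D$ is locally nilpotent.

Write $C = W \oplus Y$ with $Y = E \oplus E$. Then $W^2 = 0$,
$wy = \tfrac{1}{2}\rho(w)y$ for $w \in W$ and $y \in Y$, and $Y^2 = W$. The
operators $\rho(w)$ have no common kernel and $b$ is non-degenerate, so
$Wy \neq 0$ and $Yy \neq 0$ for every non-zero $y \in Y$.

Let $I$ be a non-zero ideal. If $I$ contains an element outside $W$, then
multiplying it by suitable elements, first of $W$ and then of $Y$, gives a
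non-zero element of $W$. So in all cases $I$ contains some non-zero $w \in W$.
Then $I$ contains $\rho(w)E \oplus \rho(w)E$, and hence it contains $(1,0,0)$ in
each copy of $E$. This vector generates $E$ under the action of $\rho(W)$.
Therefore $Y \subseteq I$, and so also $W = Y^2 \subseteq I$.
\end{proof}

This is Theorem \ref{mainbinary}. We stress that $C$ is not a nilalgebra.
Indeed, let $x = (e_1, e, 0)$ with $e = (0,0,e_1)$. Identifying $W$ and the
first copy of $E$ with subspaces of $C$, we find that $JH(x)$ acts by
\[
e_1 \mapsto (1,0,0) \mapsto (0,e_1,0) \mapsto 2e_1.
\]
So $C$ is not even an Engel algebra.

Recall that a \emph{variable} in a polynomial ring is a component of a
polynomial automorphism.

\begin{corollary}
For every $m \geq 2$, there is a locally nilpotent derivation of a polynomial
ring over $\FF$ whose components are homogeneous of degree $m$ and whose kernel
contains no variable.
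\end{corollary}
\begin{proof}
Take $D_H$ for the algebra $C$ if $m = 2$, for $T$ if $m = 3$, and for $P_m$ if
$m \geq 4$. It is locally nilpotent by Theorem \ref{binary} in the first case
and by Lemma \ref{consequences} in the other two. Since the algebra is perfect,
the kernel of $D_H$ contains no non-zero linear form. As $D_H$ is homogeneous,
its kernel contains the linear part of each of its elements. However, a variable
has a non-zero linear part, because the Jacobian matrix of an automorphism is
invertible at the origin.
\end{proof}

\end{document}
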